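\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\FF}{\mathcal{F}}

\title{Sublogarithmic Independence Suffices for\\ Cuckoo Hashing with Three or More Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
It is shown that cuckoo hashing with $d\ge3$ tables works with hash functions
drawn independently from \emph{any} $O((\log n)^{1/(d-1)})$-wise independent
family. In particular, $O(\sqrt{\log n})$-wise independence suffices for three
tables. For buckets of size $b$ the result holds at every load factor below
$1-1/(bd)$. For every constant stash size, the probability that the keys cannot
be placed is within a factor $1+o(1)$ of its value for fully random functions.
Earlier guarantees that rest on the degree of independence alone need it to be
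$\Omega(\log n)$. Below load $1/d$ the proof only requires each function to be
$k$-wise independent given the preceding ones, and under this assumption
$k=\Theta((\log n)^{1/(d-1)})$ is shown to be necessary as well. In contrast, if
all $d$ positions come from a single $k$-wise independent function, then
$k=\Omega(\log n)$ is necessary for all constant $d$ and $b$ and at every
constant load.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the cuckoo hashing scheme of Pagh and Rodler~\cite{PR04}, a lookup inspects two
memory cells, which are selected by two hash functions. Its generalizations use
more tables~\cite{FPSS05}, larger buckets~\cite{DW07}, and a stash~\cite{KMW09}.
We consider $d$ tables, each with $m$ buckets of capacity $b$, and a stash of
capacity $s$. A set $S$ of $n$ keys from a finite universe $U$ is to be stored
using functions $h_1,\dots,h_d\colon U\to[m]=\{0,\dots,m-1\}$. A key $x$ may be put
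into bucket $h_i(x)$ of table $i$, for any $i$, or into the stash. The
\emph{load factor} is $n/(bdm)$.

How random do the hash functions have to be? For linear probing the answer is
known: 5-wise independence is sufficient~\cite{PPR09} and necessary~\cite{PT10}.
For cuckoo hashing with two tables, $O(\log n)$-wise independence is
sufficient~\cite{PR04}, and 5-wise independence is not~\cite{CK09}. To our
knowledge, no bound of $o(\log n)$ has been shown for any constant $d$, $b$, and
$s$ in linear space.

\paragraph{\textnormal{\textbf{Our contribution.}}}
We prove such a bound for every $d\ge3$. Let $h_1,\dots,h_d$ be drawn independently
from arbitrary $k$-wise independent families, where $k\ge C(\log n)^{1/(d-1)}$ for a
suitable constant $C$, and let the load factor be a constant below $1-1/(bd)$.
Then $S$ can be stored except with probability $\Theta(n^{1-(d-1)(bd+s)})$, and even
the leading constant is that of the fully random case (Theorem~\ref{thm:upper}).
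For example, three tables with single cells can be filled to any load below $2/3$
with $O(\sqrt{\log n})$-wise independence and failure probability $O(1/n^5)$.
With larger buckets, three tables reach any load below~$1$.

We also prove two lower bounds (Theorem~\ref{thm:lower}). Together the results show
that the answer depends on how the $d$ functions are related to each other:
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Assumption ($d\ge3$) & Independence required\\
\hline
$d$ independent draws (load $<1-1/(bd)$) & $O((\log n)^{1/(d-1)})$\\
$h_j$ is $k$-wise independent given $h_1,\dots,h_{j-1}$ (load $<1/d$) & $\Theta((\log n)^{1/(d-1)})$\\
one function with range $[m]^d$ (any constant load) & $\Omega(\log n)$\\
\hline
\end{tabular}
\end{center}
By the second line, the exponent $1/(d-1)$ cannot be improved by any argument that
exposes the functions in a fixed order and uses only the $k$-wise independence of
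the next one. We do not prove a lower bound for independent draws, and the
classical case of two independently drawn functions remains open. Our results
concern the existence of a placement, which can then be found by bipartite
matching. We do not analyze insertion procedures.

\paragraph{\textnormal{\textbf{Cuckoo hashing and weak hash functions.}}}
For $T\subseteq S$ let $N(T)=\{(i,h_i(x)) \mid x\in T,\ 1\le i\le d\}$ be the set of
buckets available to $T$. The \emph{excess} of $S$ is
$\ex(S)=\max_{T\subseteq S}(|T|-b|N(T)|)$. Applying Hall's theorem, with $b$ cells
for each bucket and $s$ further cells that are available to all keys, gives the
usual criterion.

\begin{lemma}\label{lem:excess}
The set $S$ can be placed in the tables and the stash exactly when $\ex(S)\le s$.
\end{lemma}

Much of the work on cuckoo hashing with weak hash functions exploits the structure
of a particular family. Siegel's functions~\cite{Siegel04} provide high
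independence in constant time, using tables of size $n^{\Omega(1)}$.
P\v{a}tra\c{s}cu and Thorup~\cite{PT12} analyzed simple tabulation. Aum\"uller,
Dietzfelbinger, and Woelfel~\cite{ADW12} gave a simple table-based family that
preserves the failure probability of two tables with a stash, and they asked about
generalized cuckoo hashing. They later treated $d\ge3$ tables at low
load~\cite{ADW16}. Reingold, Rothblum, and Wieder~\cite{RRW14} showed that a
slightly modified cuckoo hashing scheme runs with the functions of Celis
\emph{et al.}~\cite{CRSW13}, which take only $O(\log n\log\log n)$ bits. These
families are faster or smaller than general $k$-wise independent ones. Our result
is of a different kind, as it holds for every family with the stated independence.

The logarithm in the standard analysis has a simple cause. With $k$-wise
independence one can follow paths of $k$ collisions, which confines the troublesome
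keys to an $e^{-\Omega(k)}$ fraction of $S$. Our starting point is that this
fraction can be identified from \emph{two} of the functions. For a third function it
is a fixed sparse set, so each collision with it costs a factor $e^{-\Omega(k)}$, and
a path of $k$ collisions costs $e^{-\Omega(k^2)}$. Every further function multiplies
the exponent by $k$ again.

Passing leftover keys to a fresh hash function is the idea behind multilevel hash
tables~\cite{BK90} and the stacked tables of~\cite{FLOS23}, where the number of
levels grows with $n$. At high load we cannot set any table aside for leftover
keys, so the sparse sets appear only in the analysis. We show that each of them
contains a constant fraction of every large obstacle to a placement, and that the
last one is empty. For this we use a random walk inside the obstacle. The walk and
the convexity estimate for its branching come from the proof of the Moore bound by
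Alon, Hoory, and Linial~\cite{AHL02}.

\paragraph{\textnormal{\textbf{Lower bounds.}}}
The closest earlier work is that of Cohen and Kane~\cite{CK09}. Besides their result
on 5-wise independence, we believe that a logarithmic lower bound for two jointly
chosen functions is due to them, and we claim no novelty for the case $d=2$ of
Theorem~\ref{thm:lower}(b). Alon and Nussboim~\cite{AN08} studied graphs with
$k$-wise independent edges. Our construction starts from a fully random function.
It replaces some tree components of the collision structure by a dense graph of
large girth together with other trees, so that all counts of small subgraphs are
preserved. Doing this once for each of $h_2,\dots,h_d$ gives the exponent $1/(d-1)$.

\section{Basics}\label{sec:basics}

A random function is \emph{$k$-wise independent} if its values on any set of at
most $k$ arguments are independent and uniformly distributed.

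\begin{definition}\label{def:models}
A tuple $(h_1,\dots,h_d)$ of random functions from $U$ to $[m]$ is
\begin{enumerate}
\item[\textnormal{(i)}] \emph{separately} $k$-wise independent if the functions are
mutually independent and each of them is $k$-wise independent;
\item[\textnormal{(ii)}] \emph{sequentially} $k$-wise independent if each $h_j$ is
$k$-wise independent conditioned on any outcome of $h_1,\dots,h_{j-1}$;
\item[\textnormal{(iii)}] \emph{jointly} $k$-wise independent if
$x\mapsto(h_1(x),\dots,h_d(x))$ is a $k$-wise independent function with range $[m]^d$.
\end{enumerate}
\end{definition}
Property (i) implies (ii) for every ordering of the functions, and (ii) implies (iii).

Throughout, $d$, $b$, $s$, and $\lambda>0$ are constants, $m=\Theta(n)$,
$n\le\lambda m$, and $n$ is sufficiently large. For $T\subseteq S$ let $G(T)$ be the
bipartite graph on $T\cup N(T)$ that joins each key to its $d$ buckets. We call a
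nonempty set $T$ \emph{connected} if $G(T)$ is connected, and \emph{leafless} if
each bucket in $N(T)$ is adjacent to at least two keys of $T$. For connected $T$ the
cycle space of $G(T)$ has dimension
\[
\gamma(T)=(d-1)|T|-|N(T)|+1 .
\]

\subsection{Basic Facts}\label{sec:facts}

\begin{lemma}\label{lem:count}
If $(h_1,\dots,h_d)$ is jointly $k$-wise independent and $t\le k$, then
\[
\Pr\bigl(\exists T\subseteq S\colon |T|=t,\ |N(T)|\le v\bigr)\le(\lambda t^d)^t\,m^{v-(d-1)t}.
\]
\end{lemma}
\begin{proof}
There are at most $(\lambda m)^t$ sets $T$, and at most $t^{dt}$ ways to choose $d$
partitions of $T$. If the partitions have at most $v$ classes in total, then each
$h_i$ is constant on the classes of the $i$-th partition with overall probability at
most $m^{v-dt}$. \qed
\end{proof}

The \emph{maximum load} $L$ of $h\colon U\to[m]$ is the largest number of keys of $S$
with a common value. If $h$ is $q$-wise independent, then
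\begin{equation}\label{eq:load}
\E(L^q)\le m(\lambda+q)^q .
\end{equation}
To see this, count the $q$-tuples of keys that are mapped to a fixed value. Each entry
either repeats one of fewer than $q$ earlier entries, or is one of at most $n$ new
keys, each of which has the right value with probability $1/m$.

The following conventions apply up to the end of Sect.~\ref{sec:leafless}. We fix an
integer $A\ge1$ and write \emph{w.h.p.} for ``with probability $1-O(n^{-A})$''. We
let $\ell=\ell(n)$ be an integer with $\ell\to\infty$ and $\ell=O(\sqrt{\log n})$. We
put $k=M\ell$, where $M\ge20(A+2)$ is an even constant. Note that $k^{O(k)}=n^{o(1)}$.
The values of $\ell$ and $M$ are chosen at the end of Sect.~\ref{sec:leafless}.

\begin{lemma}\label{lem:concentration}
Let $h\colon U\to[m]$ be $k$-wise independent. Let $Z=\sum_F I_F$, where each
$I_F\in\{0,1\}$ is a function of the values of $h$ on a set $K_F\subseteq S$ of at
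most $2\ell$ keys, and put $Z_x=\sum_{F\colon x\in K_F}I_F$. Assume that
$Z_x\le n^{1/10}(2\ell L)^\ell$ for every $x\in S$ and every function from $U$ to
$[m]$, where $L$ is the maximum load of that function. Then
$Z\le\E(Z)+n^{3/4}$ w.h.p.
\end{lemma}
\begin{proof}
Let $p=10(A+1)$. Each term in the expansion of $(Z-\E(Z))^p$ depends on at most
$2\ell p\le k$ values of $h$. So, to bound its expectation, we may assume that $h$ is
fully random.

Expose the values $h(x)$, $x\in S$, one by one, and let $\xi_x$ be the differences of
the Doob martingale of $Z$. Since $Z-Z_x$ does not depend on $h(x)$, we have
$\|\xi_x\|_p\le2\|Z_x\|_p$. By~(\ref{eq:load}) with $q=p\ell$, this is at most
$n^{1/10+1/p+o(1)}$. Burkholder's inequality~\cite{Burk66} states that
$\|\sum_x\xi_x\|_p\le C_p\|(\sum_x\xi_x^2)^{1/2}\|_p$, where $C_p$ depends only on $p$.
Together with the triangle inequality it gives
\[
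\|Z-\E(Z)\|_p\le C_p\Bigl(\sum\nolimits_x\|\xi_x\|_p^2\Bigr)^{1/2}\le n^{3/5+1/p+o(1)}.
\]
By Markov's inequality, a deviation of $n^{3/4}$ has probability at most
$n^{1-3p/20+o(1)}=O(n^{-A})$. \qed
\end{proof}

For $x\in S$ let $a(x)$ be the number of keys $y\in S\setminus\{x\}$ with
$h_1(y)=h_1(x)$, and let $K=\lambda+1$. We call $h_1$ \emph{regular} if its maximum
load is at most $n^{1/(10\ell)}$ and
\begin{equation}\label{eq:regular}
\sum_{x\in S}a(x)\le\lambda n+n^{3/4}\le Kn,\qquad \sum_{x\in S}a(x)^2\le K^2n .
\end{equation}

\begin{lemma}\label{lem:regular}
If $h_1$ is $k$-wise independent, then it is regular w.h.p.
\end{lemma}
\begin{proof}
By~(\ref{eq:load}) with $q=k$, the bound on the maximum load fails with probability
at most $n^{1-M/10+o(1)}$. The sums in~(\ref{eq:regular}) count colliding pairs and
triples, and their expectations are at most $\lambda n$ and $(\lambda+\lambda^2)n$.
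A key occurs in at most $2L$ of the pairs and at most $3L^2$ of the triples, so
Lemma~\ref{lem:concentration} applies. \qed
\end{proof}

\section{Paths and Random Walks}\label{sec:walks}

\begin{definition}
A \emph{candidate} is a sequence $(x_1,y_1,\dots,x_\ell,y_\ell)$ of $2\ell$ distinct
keys from $S$ with $h_1(x_t)=h_1(y_t)$ for all $t$. For $2\le j\le d$, it is a
\emph{$j$-path} if in addition $h_j(y_t)=h_j(x_{t+1})$ for all $t<\ell$.
\end{definition}

\begin{lemma}\label{lem:paths}
Let $(h_1,\dots,h_d)$ be sequentially $k$-wise independent. Condition on an outcome
of $h_1,\dots,h_{j-1}$ in which $h_1$ is regular, and fix a set $\FF$ of candidates.
Then the number $Z$ of $j$-paths in $\FF$ satisfies $\E(Z)=|\FF|/m^{\ell-1}$, and
$Z\le\E(Z)+n^{3/4}$ w.h.p.
\end{lemma}
\begin{proof}
The $\ell-1$ conditions on $h_j$ concern disjoint pairs of keys, which gives the
expectation. If $L$ is the maximum load of $h_j$, then a key occurs at a given
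position in at most $(n^{1/(10\ell)})^\ell L^{\ell-1}$ many $j$-paths. So
Lemma~\ref{lem:concentration} applies. \qed
\end{proof}

Now fix the hash functions and a leafless set $T$. The \emph{$j$-walk} in $T$ is the
following random sequence $(x_1,y_1,\dots,x_\ell,y_\ell)$. The key $x_1$ is uniform
in $T$. Each subsequent key is uniform among the \emph{other} keys of $T$ that share
a bucket with the current key, where the bucket is taken alternately in table $1$
and in table $j$, starting with table~$1$. The transition matrix of each step is
symmetric. Hence \emph{every single entry of the walk is uniformly distributed in
$T$}. The walk is a $j$-path unless it repeats a key, and we show next that
repetitions are rare.

\begin{lemma}\label{lem:simple}
Let $(h_1,\dots,h_d)$ be jointly $k$-wise independent. Then w.h.p. the following
holds for every connected leafless set $T$ with $|T|>k$ and every $j$: the $j$-walk
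in $T$ repeats a key with probability at most $2^{A+5}/M$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:count} with $v=(d-1)t-A-1$ and sum over $t\le k$. Except with
probability $n^{-A-1+o(1)}$,
\begin{equation}\label{eq:sparse}
\gamma(P)\le A+1\quad\text{for all connected $P\subseteq S$ with $|P|\le k$.}
\end{equation}
Assume~(\ref{eq:sparse}), and call a cycle of $G(T)$ \emph{short} if it contains at
most $2\ell$ keys.

We first show that a connected set $P\subseteq T$ with $|P|\le k/2$ meets at most
$2^{A+1}$ short cycles. Start with $P'=P$. As long as some short cycle has a key in
$P$ and a key outside $P'$, add its keys to $P'$. Such a step keeps $P'$ connected
and increases $\gamma(P')$. Since $(A+2)\cdot2\ell\le k/2$, making $A+2$ steps would
contradict~(\ref{eq:sparse}). So the process ends with $|P'|\le k$. All short cycles
that meet $P$ then lie in $G(P')$, whose cycle space has at most $2^{A+1}$ elements.

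Call two keys adjacent if they share a bucket. Traversing a spanning tree of $T$
gives a list of fewer than $2|T|$ keys that covers $T$ and in which consecutive keys
are adjacent. Cutting the list into pieces of length at most $k/2$ covers $T$ with
at most $4|T|/k+1\le5|T|/k$ connected sets. Thus $G(T)$ has at most
$5\cdot2^{A+1}|T|/k$ short cycles.

Viewed in $G(T)$, the walk never reverses the edge it has just used. So if it repeats
a key, it visits all keys of some short cycle. The expected number of visits to a
fixed set of $c$ keys is $2\ell c/|T|$, and hence all of them are visited with
probability at most $2\ell/|T|$. Summing over the short cycles gives the bound
$10\cdot2^{A+1}\ell/k\le2^{A+5}/M$. \qed
\end{proof}

\section{A Bound for Large Leafless Sets}\label{sec:leafless}

Fix a constant $\rho\ge1$ with $\rho>\lambda$. An \emph{obstruction} is a connected
leafless set $T\subseteq S$ with $|T|>k$ and
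\begin{equation}\label{eq:dense}
|h_1(T)|+|h_2(T)|\le\frac{2|T|}{\rho+1}.
\end{equation}
This section is devoted to the following lemma.

\begin{lemma}\label{lem:main}
Let $d\ge3$. One can choose $k=O((\log n)^{1/(d-1)})$ such that for every
sequentially $k$-wise independent tuple $(h_1,\dots,h_d)$, w.h.p. there is no
obstruction.
\end{lemma}

We will construct sets $C_2,\dots,C_d\subseteq S$, where $C_j$ is determined by
$h_1,\dots,h_j$. The first one consists of the keys at which unusually many
$2$-paths start.

\begin{lemma}\label{lem:first}
There are constants $\eta,c_2>0$, depending only on $\lambda$ and $\rho$, and a set
$C_2\subseteq S$ determined by $h_1$ and $h_2$, with the following properties.
\begin{enumerate}
\item[\textnormal{(a)}] If $T$ is an obstruction whose $2$-walk repeats a key with
probability at most $\eta$, then $|T\cap C_2|\ge\eta|T|$.
\item[\textnormal{(b)}] Under sequential $k$-wise independence,
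$|C_2|\le ne^{-c_2\ell}$ w.h.p.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\varphi(z)=\ln(1/z-1)$ is decreasing on $(0,1)$ and convex on
$(0,1/2]$, and $\varphi(1/(\rho+1))=\ln\rho$. Choose $\lambda<\rho_1<\rho_2<\rho$ and
an integer $D>\rho$ such that
$\varphi\bigl(\frac1{\rho+1}+\frac1{D+1}\bigr)\ge\ln\rho_2$. Put
\[
\eta=\frac{\ln(\rho_2/\rho_1)}{3\ln(D/\rho_1)},\qquad c_2=\ln(\rho_1/\lambda).
\]
Let $C_2$ be the set of keys that are the first entry of at least
$\eta\rho_1^{2\ell-2}$ many $2$-paths.

(a) Let $D_t\ge1$ be the number of keys among which the $2$-walk in $T$ chooses in
its $t$-th step, not counting the choice of $x_1$. If this step uses table $i$, then
$\E(1/(D_t+1))=|h_i(T)|/|T|$, because the current key is uniform in $T$. Let
\[
z_t=\frac1{\min\{D_t,D\}+1},\qquad Y=\frac1{2\ell-2}\sum_{t=1}^{2\ell-2}\varphi(z_t).
\]
Then $z_t\le1/2$ and $z_t\le\frac1{D_t+1}+\frac1{D+1}$. Each of the two tables is used
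in half of these $2\ell-2$ steps. So by~(\ref{eq:dense}) the average of the values
$\E(z_t)$ is at most $\frac1{\rho+1}+\frac1{D+1}$, and Jensen's inequality gives
$\E(Y)\ge\ln\rho_2$. Since $\varphi(z_t)=\ln\min\{D_t,D\}$, we have $Y\le\ln D$. It
follows that $\Pr(Y\ge\ln\rho_1)\ge3\eta$.

Hence with probability at least $2\eta$ the walk is a $2$-path with $Y\ge\ln\rho_1$.
Given its first key, any one such path is taken with probability
$\prod_t1/D_t\le\rho_1^{-(2\ell-2)}$. So first keys outside $C_2$ contribute at most
$\eta$ to this probability, and $\Pr(x_1\in C_2)\ge\eta$.

(b) By Lemma~\ref{lem:regular} we may fix a regular $h_1$. There are at most
$(\lambda n+n^{3/4})^\ell$ candidates. By Lemma~\ref{lem:paths}, w.h.p. the number of
$2$-paths is $O(n\lambda^{2\ell})+n^{3/4}$. Dividing by $\eta\rho_1^{2\ell-2}$, we get
$|C_2|\le O(ne^{-2c_2\ell})+n^{3/4+o(1)}\le ne^{-c_2\ell}$. \qed
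\end{proof}

The next lemma raises the density of the set to a power of order $\ell$. It uses
nothing about $T$ except that it is leafless.

\begin{lemma}\label{lem:next}
Let $3\le j\le d$, let $\theta\in(0,1]$ be a constant, and let $C\subseteq S$ be
determined by $h_1,\dots,h_{j-1}$. Call a candidate \emph{rich} if $x_t\in C$ for at
least $\theta\ell/2$ indices $t$. Let $C'$ be the set of first keys of rich $j$-paths.
\begin{enumerate}
\item[\textnormal{(a)}] If $T$ is leafless, $|T\cap C|\ge\theta|T|$, and the $j$-walk
in $T$ repeats a key with probability at most $\theta/4$, then
$|T\cap C'|\ge\theta|T|/4$.
\item[\textnormal{(b)}] Assume sequential $k$-wise independence, and let
$\alpha=\alpha(n)=o(1)$. Condition on an outcome of $h_1,\dots,h_{j-1}$ in which $h_1$
is regular and $|C|\le\alpha n$. Then $\E(|C'|)\le n\alpha^{\theta\ell/5}$, and
$|C'|\le n\alpha^{\theta\ell/5}+n^{3/4}$ w.h.p.
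\end{enumerate}
\end{lemma}
\begin{proof}
(a) For the $j$-walk in $T$, the fraction of indices $t$ with $x_t\in C$ has
expectation at least $\theta$. So it is at least $\theta/2$ with probability at least
$\theta/2$. Thus the walk is a rich $j$-path with probability at least $\theta/4$, and
in this case its first key, which is uniform in $T$, lies in $C'$.

(b) By~(\ref{eq:regular}) and the Cauchy--Schwarz inequality,
$\sum_{x\in C}a(x)\le K\sqrt\alpha\,n$. To specify a rich candidate, choose
$\lceil\theta\ell/2\rceil$ indices, a pair $(x_t,y_t)$ with $x_t\in C$ for each of
them, and an arbitrary pair colliding under $h_1$ for each other index. So there are
at most $2^\ell(Kn)^\ell\alpha^{\theta\ell/4}$ rich candidates. By
Lemma~\ref{lem:paths}, the expected number of rich $j$-paths is at most
\[
m\,(2K\lambda)^\ell\alpha^{\theta\ell/4}\le n\alpha^{\theta\ell/5},
\]
where we used $\alpha=o(1)$. The same lemma gives the bound that holds w.h.p. \qed
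\end{proof}

\begin{proof}[of Lemma~\ref{lem:main}]
Take $\eta$, $c_2$, and $C_2$ from Lemma~\ref{lem:first}. Let $\theta_j=\eta/4^{j-2}$
for $j\ge2$, and $c_j=c_{j-1}\theta_{j-1}/6$ for $j\ge3$. Choose the even constant
$M\ge20(A+2)$ so that $2^{A+5}/M\le\theta_d$, and let
\[
\ell=\Bigl\lceil\bigl((A+1)\ln n/c_d\bigr)^{1/(d-1)}\Bigr\rceil,\qquad k=M\ell .
\]
Since $d\ge3$, this agrees with the conventions of Sect.~\ref{sec:facts}. For
$j=3,\dots,d$ let $C_j$ be the set $C'$ of Lemma~\ref{lem:next} for $C=C_{j-1}$ and
$\theta=\theta_{j-1}$.

We claim that w.h.p. $h_1$ is regular and
\begin{equation}\label{eq:sizes}
|C_j|\le n\exp(-c_j\ell^{j-1})\qquad\text{for }2\le j\le d-1 .
\end{equation}
For $j=2$ this is Lemma~\ref{lem:regular} and Lemma~\ref{lem:first}(b). The step from
$j-1$ to $j$ is Lemma~\ref{lem:next}(b) with $\alpha=\exp(-c_{j-1}\ell^{j-2})$. It gives
$|C_j|\le n\exp(-\frac65c_j\ell^{j-1})+n^{3/4}$, which implies~(\ref{eq:sizes}) because
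$\ell^{j-1}=o(\log n)$ for $j\le d-1$. For $j=d$ we use the bound on the expectation
instead. Given regularity and~(\ref{eq:sizes}), it yields
$\E(|C_d|)\le n\exp(-c_d\ell^{d-1})\le n^{-A}$. So $C_d=\emptyset$ w.h.p.

By Lemma~\ref{lem:simple}, w.h.p. each walk in each obstruction repeats a key with
probability at most $\theta_d$. In this case Lemma~\ref{lem:first}(a) and
Lemma~\ref{lem:next}(a) show, by induction on $j$, that every obstruction $T$ satisfies
$|T\cap C_j|\ge\theta_j|T|$ for $2\le j\le d$. If $C_d$ is empty, there is therefore no
obstruction. \qed
\end{proof}

\section{Cuckoo Hashing with Three or More Tables}\label{sec:cuckoo}

Lemma~\ref{lem:main} leaves only sets so small that the hash functions are fully
random on them. This gives the main theorem.

\begin{theorem}\label{thm:upper}
Let $d\ge3$, $b\ge1$, $s\ge0$, and $\lambda>0$ be constants, and let $m=\Theta(n)$ with
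$n\le\lambda m$. There is a constant $C$ such that the following holds for all
$k\ge C(\log n)^{1/(d-1)}$. Assume that
\begin{enumerate}
\item[\textnormal{(a)}] $(h_1,\dots,h_d)$ is separately $k$-wise independent and
$\lambda<bd-1$, or
\item[\textnormal{(b)}] $(h_1,\dots,h_d)$ is sequentially $k$-wise independent and
$\lambda<b$.
\end{enumerate}
Then for every $S\subseteq U$ with $|S|=n$, and with $t_0=bd+s+1$,
\[
\Pr(\ex(S)>s)=(1+o(1))\binom n{t_0}m^{-d(t_0-1)}=\Theta\bigl(n^{1-(d-1)(bd+s)}\bigr).
\]
\end{theorem}
\begin{proof}
Let $\mu=\binom n{t_0}m^{-d(t_0-1)}=\Theta(n^{d-(d-1)t_0})$ and $A=(d-1)t_0$, so that
$n^{-A}=o(\mu)$. Let $\rho=bd-1$ in case (a) and $\rho=b$ in case (b). Let $k_0$ be the
degree of independence given by Lemma~\ref{lem:main}, and choose $C$ so that
$k\ge(s+1)k_0$.

Suppose $\ex(S)>s$, and let $T$ be a minimal set with $|T|-b|N(T)|\ge s+1$. Each bucket
in $N(T)$ is adjacent to at least $b+1$ keys of $T$, since otherwise these keys could
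be removed. The quantity $|T|-b|N(T)|$ is additive over connected components. So, by
minimality, $T$ has at most $s+1$ components, and each component $T'$ satisfies
$|T'|>b|N(T')|$.

In case (a) we have $\sum_i|h_i(T')|<|T'|/b$. The two smallest terms of this sum add up
to less than $2|T'|/(bd)$, so $T'$ satisfies~(\ref{eq:dense}) after renumbering the
tables. We apply Lemma~\ref{lem:main} to each of the $d!$ orderings. In case (b) we have
$|h_i(T')|\le|T'|/(b+1)$ for all $i$, so~(\ref{eq:dense}) holds in the given order. In
both cases, outside an event of probability $o(\mu)$, all components have at most $k_0$
keys, and hence $|T|\le(s+1)k_0$.

Let $t=|T|$. Since $|N(T)|\ge d$, we have $t\ge t_0$. Moreover,
$|N(T)|\le(t-s-1)/b\le d+(t-t_0)$. By Lemma~\ref{lem:count}, such a set with
$t_0<t\le(s+1)k_0$ exists with probability at most
\[
m^{d-(d-1)t_0}\sum_{t_0<t\le(s+1)k_0}(\lambda t^d)^t\,m^{-(d-2)(t-t_0)}=o(\mu).
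\]
Here we used that $t\le(t_0+1)(t-t_0)$, so that $(\lambda t^d)^t\le(\log n)^{O(t-t_0)}$.

There remains the case $t=t_0$, in which $t_0$ keys have the same $d$ buckets.
Conversely, any such keys force $\ex(S)>s$. The expected number of such $t_0$-sets is
$\mu$. The expected number of pairs of distinct such sets is $O(\mu^2+\mu/n^{d-1})=o(\mu)$,
where the two terms account for disjoint and for overlapping pairs. By
inclusion--exclusion, such a set exists with probability $(1-o(1))\mu$. \qed
\end{proof}

Fully random functions satisfy both assumptions, so the formula also gives their
failure probability.

Some data structures, such as invertible Bloom lookup tables~\cite{GM11}, need $S$ to
be \emph{peelable}. This means that $S$ can be emptied by repeatedly removing a key that
is alone in one of its buckets, or equivalently that $S$ has no leafless subset.

\begin{corollary}
Let $d\ge3$ and $\lambda<1$. If $(h_1,\dots,h_d)$ is sequentially
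$C(\log n)^{1/(d-1)}$-wise independent for a sufficiently large constant $C$, then $S$
is peelable with probability $1-O(n^{2-d})$.
\end{corollary}
\begin{proof}
Every leafless set satisfies~(\ref{eq:dense}) with $\rho=1$, and its components are
leafless. So Lemma~\ref{lem:main}, with $A=d$, leaves only sets of size $t$ with
$2\le t\le k$. These have at most $dt/2$ buckets, and Lemma~\ref{lem:count} bounds their
probability by $\sum_{2\le t\le k}(\lambda t^d)^tm^{-(d-2)t/2}=O(n^{2-d})$. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The lower bounds follow from a lemma that merges given groups of keys into larger
groups on which a new function has many collisions. In this section $k$ is a free
parameter, and the constants in $X^{O(k)}$ are absolute.

\begin{lemma}\label{lem:merge}
There is an absolute constant $c_0$ with the following property. Let $k,r,q\ge2$ be
integers, and let $X\ge\max\{r,q\}$ satisfy $X^{c_0k}\le m$. Let at least $m/X$ disjoint
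$r$-element subsets of a finite set $V$ be given, called \emph{blocks}. Then there are an
integer $r'\le X^{c_0k}$ and a $k$-wise independent function $h\colon V\to[m]$ such that
the following holds with probability $1-e^{-\Omega(\sqrt m)}$. There are at least
$m/X^{c_0k}$ disjoint nonempty sets of size $r'$, each of which is a union of blocks and
can be partitioned into $q$-element sets on which $h$ is constant.
\end{lemma}

A \emph{shape} is a bipartite multigraph whose left degrees are at most $r$ and whose
right degrees are at least $2$. Isomorphisms preserve the two sides, and $\sub(P,F)$ is
the number of subgraphs of $F$ isomorphic to $P$. A function $g$ on a union of blocks
has a shape: the left vertices are the blocks, the right vertices are the values taken
at least twice, and each element with such a value joins its block to its value. Two
shapes $F$ and $F'$ are \emph{$k$-equivalent} if $\sub(P,F)=\sub(P,F')$ for every
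connected shape $P$ with at most $k$ edges. In particular, they then have the same
number of left vertices. The proof of the next lemma is given in
Appendix~\ref{app:marginals}.

\begin{lemma}\label{lem:marginals}
Let $F^-$ and $F^+$ be $k$-equivalent shapes with $v$ left vertices, let $W$ be a union
of $v$ blocks, and let $\Omega\subseteq[m]$ with $|\Omega|\ge|W|$. Let $g^\pm$ be uniform
among the functions from $W$ to $\Omega$ with shape $F^\pm$. Then $g^-$ and $g^+$ have the
same distribution on every set of at most $k$ elements of $W$.
\end{lemma}

We need a forest that is $k$-equivalent to a shape with a dense part.

\begin{lemma}\label{lem:exchange}
There are $k$-equivalent shapes $F^-$ and $F^+$ with the following properties.
\begin{enumerate}
\item[\textnormal{(a)}] $F^-$ consists of $X^{O(k)}$ trees, each with at most $k$ edges
and maximum degree at most $X$.
\item[\textnormal{(b)}] Some components of $F^+$ form a nonempty graph $H$ with $X^{O(k)}$
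vertices in which all left degrees are $r$ and all right degrees are $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Erd\H{o}s and Sachs~\cite{ES63} showed that for $\Delta\ge3$ there is a $\Delta$-regular
graph of girth greater than $k$ with $\Delta^{O(k)}$ vertices. Take $\Delta=rq$ and pass to
the bipartite double cover. Split each left vertex into $q$ vertices of degree $r$, and
each right vertex into $r$ vertices of degree $q$. These operations do not decrease the
girth. Let $H$ be the result.

Consider all pairs $(Y,\Lambda)$, where $Y$ is a subtree of $H$ with at most $k$ edges
(possibly a single vertex) and $\Lambda$ is a set of vertices of degree $1$ in $Y$. Each
$Y$ is traced by a walk of at most $2k$ steps, so there are $X^{O(k)}$ pairs. Let
$Y_\Lambda$ arise from $Y$ by deleting $\Lambda$ and then all right vertices of degree less
than $2$. This is a shape, and it is a tree or empty.

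Let $P$ be a connected shape with at most $k$ edges. Every copy $P'$ of $P$ in $H$ is a
tree. It is contained in $Y_\Lambda$ if and only if $P'\subseteq Y$ and $\Lambda$ avoids
$P'$. Hence
\[
\sum_{(Y,\Lambda)}(-1)^{|\Lambda|}\,\sub(P,Y_\Lambda)
=\sum_{P'}\ \sum_{Y\supseteq P'}\ \sum_{\Lambda\text{ avoiding }P'}(-1)^{|\Lambda|}
=\sub(P,H).
\]
Indeed, the innermost sum is $1$ if $Y=P'$. Otherwise $Y$ has a leaf outside $P'$, and
the sum is $0$.

Let $F^-$ be the disjoint union of the $Y_\Lambda$ with $|\Lambda|$ even. Let $F^+$ be the
disjoint union of $H$ and the $Y_\Lambda$ with $|\Lambda|$ odd. The identity says that they
are $k$-equivalent. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:merge}]
Select $B=\lfloor m/(2X^2)\rfloor$ blocks and let $V_0$ be their union, so that
$|V_0|\le m/(2r)$. Let $g\colon V_0\to[m]$ be fully random.

We first show that the shape of $g$ contains many copies of $F^-$. Let $Y$ be one of the
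trees of $F^-$, with $v\le k+1$ left vertices. For each ordered choice of $v$ blocks, fix
a partition of their elements that realizes $Y$ on these blocks in this order. Since $Y$
has at most $(k+1)X^k$ automorphisms, we obtain at least $(B/2)^v/((k+1)X^k)$ different
partitions. As $Y$ is a tree, each of them has $vr-(v-1)$ classes, so $g$ is constant on
all classes with probability $m^{-(v-1)}$. Given this, the values on the classes are
distinct and occur nowhere else in $V_0$ with probability at least
$(1-\frac1{2r})^{vr}\ge2^{-v}$. So the expected number of components isomorphic to $Y$ is
at least
\[
\frac m{(k+1)X^k}\Bigl(\frac B{4m}\Bigr)^{v}\ge\frac m{X^{c_1k}}
\]
for an absolute constant $c_1$. For $c_0\ge4c_1$ this is at least $m^{3/4}$. Changing one
value of $g$ changes the number of such components by at most $4$. By the bounded
differences inequality~\cite{McD89}, the number falls below its expectation by $z$ with
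probability at most $\exp(-z^2/(8m))$. Hence, with probability $1-e^{-\Omega(\sqrt m)}$,
each tree of $F^-$ occurs as a component at least $m/(2X^{c_1k})$ times. Then some set of
components forms $RF^-$, the disjoint union of $R$ copies of $F^-$, for a fixed
$R\ge m/X^{O(k)}$.

We now define $h$. Outside $V_0$ it is fully random, independently of everything else. If
no set of components forms $RF^-$, let $h=g$ on $V_0$. Otherwise choose one such set
uniformly at random. Let $W$ be the union of its blocks, and let
$\Omega=[m]\setminus g(V_0\setminus W)$, so that $|\Omega|\ge|W|$. Let $h=g$ on
$V_0\setminus W$, and on $W$ let $h$ be a uniformly random function into $\Omega$ with shape
$RF^+$.

Condition on $W$ and on the values of $g$ on $V_0\setminus W$. The possible restrictions of
$g$ to $W$ are the functions into $\Omega$ with shape $RF^-$. All of them give $g$ the same
shape, and therefore the same probability that $W$ is chosen. So the restriction is
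uniform among them. The shapes $RF^-$ and $RF^+$ are $k$-equivalent, and by
Lemma~\ref{lem:marginals} the replacement does not change the distribution of any $k$
values. Thus $h$ is $k$-wise independent.

Each of the $R$ copies of $H$ yields a union of blocks that is partitioned into
$q$-element sets on which $h$ is constant. These unions have a common size
$r'\le X^{O(k)}$. It remains to take $c_0$ large enough. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $b\ge1$, and $0<\delta<1$ be constants, and let $m=\Theta(n)$. There is a
constant $c>0$ such that for every $S\subseteq U$ with $|S|=n$ there are
\begin{enumerate}
\item[\textnormal{(a)}] a sequentially $\lfloor c(\log n)^{1/(d-1)}\rfloor$-wise independent
tuple $(h_1,\dots,h_d)$, and
\item[\textnormal{(b)}] a jointly $\lfloor c\log n\rfloor$-wise independent tuple
$(h_1,\dots,h_d)$,
\end{enumerate}
for each of which $\ex(S)\ge n^{1-\delta}$ with probability $1-e^{-\Omega(\sqrt n)}$.
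\end{theorem}
\begin{proof}
It suffices to produce $n^{1-\delta}$ disjoint sets $T\subseteq S$ with $|T|>b|N(T)|$, since
their union then has the required excess. Let $k$ be the stated degree of independence.

(a) Let $q=bd+1$, and let $h_1$ be fully random. The expected number of its buckets with at
least $q$ keys is $\Omega(m)$. By the bounded differences inequality there is a constant
$X_1\ge q$ such that, with probability $1-e^{-\Omega(n)}$, there are $m/X_1$ disjoint
$q$-element subsets of $S$ on which $h_1$ is constant. These are the blocks of level~$1$.

For $j=2,\dots,d$ let $X_j=X_{j-1}^{c_0k}$. Given all earlier choices, draw $h_j$ by
Lemma~\ref{lem:merge}, applied to the blocks of level $j-1$ with $V=U$ and $X=X_{j-1}$. The
resulting sets are the blocks of level $j$. There are at least $m/X_j$ of them, and they
have a common size of at most $X_j$. If some step fails, the remaining functions are taken
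to be fully random. The tuple is sequentially $k$-wise independent by construction.

For small $c$ we have $X_d=X_1^{(c_0k)^{d-1}}\le n^{\delta/2}$. So the lemma is applicable in
each step, and there are at least $n^{1-\delta}$ blocks of level $d$. Such a block $T$ is a
union of blocks of level $i$ for each $i$, and hence $|h_i(T)|\le|T|/q$. Therefore
$b|N(T)|\le bd|T|/q<|T|$.

(b) Apply Lemma~\ref{lem:merge} once, with $dk$ in place of $k$, to
$V=U\times\{1,\dots,d\}$ and the blocks $\{x\}\times\{1,\dots,d\}$, $x\in S$. Take $q=bd^2+1$
and a constant $X\ge\max\{q,m/n\}$. For small $c$ we have $X^{c_0dk}\le n^{\delta/2}$. The
functions $h_i(x)=h(x,i)$ are jointly $k$-wise independent. We obtain $n^{1-\delta}$ disjoint
sets $T\times\{1,\dots,d\}$ on each of which $h$ takes at most $d|T|/q$ values. Each value
accounts for at most $d$ buckets, so $b|N(T)|\le bd^2|T|/q<|T|$. \qed
\end{proof}

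Theorem~\ref{thm:upper}(b) and Theorem~\ref{thm:lower}(a) combine as follows.

\begin{corollary}
Fix $d\ge3$, $b\ge1$, $s\ge0$, and a positive load factor below $1/d$. The least $k$ such that
every sequentially $k$-wise independent tuple admits a placement of $S$ with probability at
least $1/2$ is $\Theta((\log n)^{1/(d-1)})$.
\end{corollary}

\subsection*{Concluding Remarks}

Three independently drawn hash functions are enough to bring the independence needed for
cuckoo hashing below $\log n$, and each further function lowers the exponent. Cutting the
output of one $k$-wise independent function into $d$ pieces carries no such guarantee.

Three questions remain. First, does $o(\log n)$-wise independence suffice for two
independently drawn functions? By Theorem~\ref{thm:lower}(a), a proof would have to use more
than the $k$-wise independence of $h_2$ given $h_1$. Second, does Theorem~\ref{thm:upper}(a)
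hold up to the load threshold of fully random functions? For $d=3$ and $b=1$ this threshold is
about $0.918$~\cite{DGMMPR10,FP09}, whereas we reach $2/3$. Third, do the usual insertion
procedures take expected constant time under the assumptions of Theorem~\ref{thm:upper}?

\appendix

\section{Proof of Lemma~\ref{lem:marginals}}\label{app:marginals}

We first show that $\sub(P,F^-)=\sub(P,F^+)$ for \emph{all} shapes $P$ with at most $k$ edges.
This is the counting argument known as Kocay's lemma~\cite{Kocay82}. Let $P_1,\dots,P_c$ be the
components of $P$. Classifying tuples of copies of $P_1,\dots,P_c$ in a shape $F$ by their union
gives
\[
\prod_{i=1}^c\sub(P_i,F)=\sum_Q a_Q\,\sub(Q,F).
\]
Here $Q$ runs over shapes with at most $k$ edges, and the coefficients $a_Q$ do not depend on
$F$. We have $a_P>0$, and every other $Q$ with $a_Q\ne0$ has fewer than $c$ components. The
assertion follows by induction on $c$.

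Let $\Pi^\pm$ be the partition of $W$ into the sets of elements with equal value under $g^\pm$.
Let $\Gamma$ be the group of permutations of $W$ that map blocks to blocks. The partitions with
shape $F^\pm$ form one orbit of $\Gamma$, and $\Pi^\pm$ is uniform on this orbit.

Let $\pi$ be a partition without singleton classes of a set $W'\subseteq W$ with $|W'|\le k$. Let
$P_\pi$ be the shape formed by the blocks that meet $W'$ and the classes of $\pi$. Consider the
images of $\pi$ under $\Gamma$. Exactly $\sub(P_\pi,F^\pm)$ of them are restrictions of a fixed
partition with shape $F^\pm$. Therefore
\[
\Pr(\Pi^\pm\text{ restricted to $W'$ equals }\pi)=\frac{\sub(P_\pi,F^\pm)}{|\Gamma\pi|},
\]
and this is the same for both signs.

Now fix $W_0\subseteq W$ with $|W_0|\le k$, and let $\sigma$ be a partition of $W_0$. The event that
$g^\pm$ is constant on every class of $\sigma$ is a disjoint union of events of the kind just
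considered, where $W'$ is the union of the non-singleton classes of $\sigma$. So its probability
does not depend on the sign. By M\"obius inversion over the partitions of $W_0$, the restrictions
of $\Pi^-$ and $\Pi^+$ to $W_0$ have the same distribution. Given this restriction, its classes
receive uniformly random distinct values from $\Omega$ in both cases. \qed

\end{document}
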